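# Chiral half-step walks in every dimension: protocols and strict locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cedzich, Geib, Werner and Werner classified chiral half-step walks on the line by five integers, allowing deformations through essentially local operators. They asked what happens in higher dimensions, and whether the indices stay complete within shift-coin protocols. We answer both questions. In every lattice dimension five indices classify half-step walks, and two protocols with equal indices are connected by varying the coins of one finite sequence of shifts and coins. The gaps stay open and no internal states are added. For arbitrary operators of finite range, completeness holds in dimensions one and two. We show that it fails in every even dimension $d\ge6$, because of a parity obstruction from algebraic K-theory.

## I. Introduction

The evolution of a periodically driven system with chiral symmetry is fixed by its first half-period. This explains why such systems have separate invariants at the quasi-energies $0$ and $\pi$ [1, 2]. Cedzich, Geib, Werner and Werner [3] made the half-period unitary $F$ the object of the classification. They proved that on the line five integers label its homotopy classes.

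Their homotopies pass through essentially local operators, whose matrix elements may decay very slowly. Concrete walks are usually *protocols*, that is, finite products of shifts and coins. The outlook of [3] asks whether completeness survives in this smaller class, and what replaces the directed indices in higher dimensions.

Later work extended the index theory of chiral unitaries to Hilbert C\*-modules [4]. In all dimensions there are homotopy classifications of exponentially local unitaries [5], of unitaries in the uniform Roe algebra [6], and of spherically local Hamiltonians [7]. These classes admit a functional calculus, whereas operators of finite range do not. On the line, finite-range unitaries without a gap condition were classified in [8] and factorized into protocols in [9]. We know of no earlier completeness theorem for gapped half-step protocols, even on the line.

Approximating a homotopy by protocols is not enough, since the approximation misses the prescribed endpoint. We instead approximate a *loop*, which can be done with exact endpoints if the loop is contractible. A gauge freedom of $F$ observed in [3] lets us make it contractible.

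The strongest statement one could hope for is completeness for all finite-range walks in all dimensions. We reduce it to a question about unitaries without symmetry or gap, prove it for $d\le2$, and disprove it for even $d\ge6$. That strict locality leads to algebraic K-theory was shown by Read [10], and Witt groups play a related role for Clifford cellular automata [11]. Our obstruction is modelled on the factor of two between the periodicity classes of L-theory and K-theory [12].

Section II states the results. Section III classifies half-step walks for a general notion of locality, and Section IV treats protocols. Sections V and VI contain the positive and negative results on strict locality.

## II. Setting and main results

### A. Walks and timeframes

Let $\mathcal H=\bigoplus_{x\in\mathbb Z^d}\mathcal H_x$ with nonzero finite-dimensional cells. The chiral symmetry $\gamma$ is a self-adjoint unitary acting cellwise, with eigenspaces of equal dimension in each cell. We can thus write $\mathcal H=\mathfrak h\oplus\mathfrak h$ and

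$$\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad F=\begin{pmatrix}A&B\\C&D\end{pmatrix}.$$

A unitary $F$ determines the **timeframes** $W=\gamma F^*\gamma F$ and $W'=F\gamma F^*\gamma$. We call $F$ **gapped** if $\pm1$ are not in their essential spectrum. By [3, Lem. III.1] this holds iff $A,B,C,D$ are Fredholm. In particular it is an open condition.

### B. Notions of locality

A **locality algebra** is a unital C\*-algebra $\mathcal B$ on $\mathfrak h$ that contains the compact operators $\mathcal K$ and an isometry $T$ with one-dimensional cokernel. A **half-step walk** is a gapped unitary in $M_2(\mathcal B)$. We write $U(\mathcal B)$ for the unitary group and set $\Pi=\pi_0U(\mathcal B)$.

In the following examples, $T$ moves the first basis vector of each cell on the negative $x_1$-axis one step outwards and fixes all other basis vectors.

1. **Essential locality.** Here $d=1$, the cells are arbitrary, and operators commute with the right half-line projection $P$ up to compacts. The **flow** $\overrightarrow{\operatorname{ind}}\,X=\operatorname{ind}(PXP)$ identifies $\Pi$ with $\mathbb Z$ [3].

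2. **Spherical locality.** Here $\mathfrak h=\ell^2(\mathbb Z^d)\otimes\mathbb C^N$, and operators are compact between cones over disjoint closed sets of directions. Then $\Pi=\mathbb Z$ for odd $d$ and $\Pi=0$ for even $d$ [7, Thm. 4.1].

3. **Limits of finite-range operators.** On the same $\mathfrak h$, an operator has **range** at most $L$ if its matrix elements vanish for $|x-y|_\infty>L$. Let $\mathcal B_d$ be the norm closure of the finite-range operators, and let $\mathcal A_d=M_2(\mathcal B_d)$.

Regrouping cells along one axis identifies both $\mathcal B_d$ and $\mathcal A_d$ with the uniform Roe algebra $C_u^*(\mathbb Z^d)$. By [6, Thm. 1.1], the inclusion of its unitary group in the stable unitary group is a homotopy equivalence. Hence $\Pi=K_1(C_u^*(\mathbb Z^d))$ in the third example, and

$$u\mapsto\operatorname{diag}(u,1)\quad\text{induces isomorphisms}\quad\pi_iU(\mathcal B_d)\to\pi_iU(\mathcal A_d).\tag{1}$$

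For $d=1$ the flow again identifies $\Pi$ with $\mathbb Z$ [6]. For $d\geq2$ the group is larger; see [6, 13].

We need two smaller classes inside $\mathcal A_d$. An operator is **strictly local** if it has finite range. A **strictly local path** is a norm continuous path with a common bound on the range.

A **coin** is a cellwise unitary, which may depend on position. The **shift** $S_j$ translates the first basis vector of every cell by the $j$-th unit vector and fixes the others. A **protocol** is a finite product of coins and shifts $S_j^{\pm1}$. A **protocol path** has the form

$$\Phi_0(s)\,S_{j_1}^{\pm1}\,\Phi_1(s)\cdots S_{j_m}^{\pm1}\,\Phi_m(s),\qquad s\in[0,1],$$

with a fixed sequence of shifts and norm continuous coins. For $a\in\mathbb Z^d$ we write $S^a=S_1^{a_1}\cdots S_d^{a_d}$.

### C. Results

Let $X\in\mathcal B$ be Fredholm with index $n$, and set $T^{-k}=(T^*)^k$ for $k>0$. Then $XT^n$ has index zero, so it has an invertible compact perturbation. Let $[X]\in\Pi$ be the class of the polar part of this perturbation. The **index tuple** of a half-step walk is

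$$\bigl(\operatorname{ind}A,\ \operatorname{ind}B,\ [A],\ [B],\ [C]\bigr)\in\mathbb Z^2\times\Pi^3.$$

**Theorem II.1.** *For every locality algebra, two half-step walks are connected by a norm continuous path of half-step walks iff their index tuples agree. The tuple is invariant under compact perturbations, and every tuple occurs.*

For essential locality $[X]=\overrightarrow{\operatorname{ind}}\,X$, and we recover the main theorem of [3]. For spherical locality the classes are $\mathbb Z^5$ in odd dimensions and $\mathbb Z^2$ in even dimensions.

In the next two theorems, which are our main results, tuples refer to $\mathcal B_d$ and $N\ge1$ is arbitrary.

**Theorem II.2.** *In every dimension, two gapped protocols are connected by a gapped protocol path iff their index tuples agree. The classes $[S^a]$ form a subgroup of $\Pi$ isomorphic to $\mathbb Z^d$, and a tuple is realized by a protocol iff $[B]+[C]$ lies in this subgroup.*

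On the line, therefore, the five integers of [3] are complete within protocols, and all their values occur there.

**Theorem II.3.**

1. *Two strictly local half-step walks are connected by a gapped strictly local path iff their index tuples agree and they are connected by some strictly local path of unitaries, gapped or not.*
2. *For $d\le2$, equality of the tuples alone suffices.*
3. *For every even $d\ge6$ it does not. There are periodic strictly local half-step walks with equal tuples that no strictly local path of unitaries connects, even if ancillas are added.*

Adding ancillas means taking the direct sum with

$$F^\flat=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}$$

on additional internal states.

## III. The half-step operator

Let $\mathcal Q=\mathcal B/\mathcal K$, and denote the quotient map by a dot.

**Lemma III.1.** *The pair $(\operatorname{ind}X,[X])$ depends only on $\dot X$. It labels the path components of the invertible group of $\mathcal Q$ bijectively by $\mathbb Z\times\Pi$.*

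*Proof.* Two invertible compact perturbations of $XT^n$ differ by an invertible factor in $1+\mathcal K$, and these factors form a connected group. So the pair is well defined and depends only on $\dot X$. It is locally constant because invertibility is an open condition.

If $X$ and $X'$ have the same pair, then $\dot X\dot T^n$ and $\dot X'\dot T^n$ are connected through invertibles. Since $\dot T$ is unitary, so are $\dot X$ and $\dot X'$. The operators $uT^{-n}$ with $u$ unitary realize all pairs. ∎

The next lemma is the polar decomposition behind the flattening construction of [3].

**Lemma III.2.** *The unitaries in $M_2(\mathcal Q)$ with four invertible entries are exactly the matrices*

$$\begin{pmatrix}u&0\\0&w\end{pmatrix}\begin{pmatrix}\sqrt\mu&\sqrt{1-\mu}\\\sqrt{1-\mu}&-\sqrt\mu\end{pmatrix}\begin{pmatrix}1&0\\0&u^*v\end{pmatrix},\tag{2}$$

*where $u,v,w$ are unitary and $\mu=\mu^*$ has spectrum in $(0,1)$. Here $u,v,w$ are the polar parts of the entries $A,B,C$.*

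*Proof.* Every matrix (2) is unitary with invertible entries. Conversely, put $\mu=A^*A$. Unitarity gives $C^*C=1-\mu$ and $BB^*=u(1-\mu)u^*$. Hence

$$A=u\sqrt\mu,\qquad C=w\sqrt{1-\mu},\qquad B=u\sqrt{1-\mu}\,u^*v.$$

The relation $A^*B+C^*D=0$ then forces $D=-w\sqrt\mu\,u^*v$. ∎

*Proof of Theorem II.1.* Invariance follows from Lemma III.1. The middle factor in (2) is self-adjoint, so the Fredholm index of (2) is $\operatorname{ind}v+\operatorname{ind}w$. For a half-step walk this gives $\operatorname{ind}C=-\operatorname{ind}B$.

Let $F_0$ and $F_1$ have equal tuples. By Lemma III.1 their parameters $u,v,w$ can be connected in $U(\mathcal Q)$, and the admissible $\mu$ form a convex set. This gives a path of unitaries with invertible entries from $\dot F_0$ to $\dot F_1$.

Lift it to a unitary path starting at $F_0$, by subdividing the interval and lifting logarithms. The lift is gapped, and its endpoint differs from $F_1$ by a unitary factor that is the identity plus a compact operator. Such unitaries form a connected group and do not affect the gap condition. So we can continue the path to $F_1$.

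Given a tuple, choose $u,v,w$ with the prescribed labels and $\operatorname{ind}w=-\operatorname{ind}v$, and take $\mu=1/2$. Then (2) has index zero and hence an invertible lift. The polar part of the lift realizes the tuple. ∎

For $\mathcal B=\mathcal B_d$ we also have

$$[F]=[B]+[C]\quad\text{in }\Pi=K_1(\mathcal B_d).\tag{3}$$

Indeed, (2) gives $[\dot F]=[\dot B]+[\dot C]$ in $K_1(\mathcal Q)$. The powers of $T$ in the definitions of $[B]$ and $[C]$ cancel, and $K_1(\mathcal B_d)\to K_1(\mathcal Q)$ is injective because $K_1(\mathcal K)=0$.

## IV. Deformations within protocols

### A. Approximating loops

**Lemma IV.1.** *Every self-adjoint operator of finite range on $\mathcal H$ is a finite sum of terms $GhG^*$, where $G$ is a protocol and $h$ is bounded, self-adjoint and cellwise.*

*Proof.* It suffices to treat $Y+Y^*$, where

$$Y=\sum_x\varphi(x)\,|x+m,i\rangle\langle x,k|$$

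with $\varphi$ bounded. For $m=0$ this is cellwise. If $i\ne k$, let $G$ be the protocol that translates component $i$ by $m$ and fixes the others. Then $G^*YG$ is cellwise.

Suppose $i=k$ and $m_j\ne0$ for some $j$. Splitting $\varphi$ according to the parity of $\lfloor x_j/m_j\rfloor$, we may assume that its support $\Omega$ is disjoint from $\Omega+m$. Conjugate by the coin that exchanges component $i$ with another component on the cells of $\Omega+m$. This reduces to the case $i\neq k$. ∎

**Lemma IV.2.** *Let $\varepsilon>0$.*

1. *Every element of the identity component of $U(\mathcal A_d)$ lies within $\varepsilon$ of the endpoint of a protocol path starting at $1$.*
2. *Let $V_s$ be a contractible loop in $U(\mathcal A_d)$ based at $1$. Then there is a protocol path $V'_s$ with $V'_0=V'_1=1$ and $\sup_s\|V_s-V_s'\|<\varepsilon$.*

*Proof.* We prove the second statement. Subdividing a based contraction of the loop and taking logarithms, we write $V_s$ as a finite product of factors $e^{iH(s)}$. Each $H$ is continuous and self-adjoint, with $H(0)=H(1)=0$.

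Approximate $H$ by a piecewise linear function with finite-range self-adjoint values that vanishes at both ends. By Lemma IV.1 the approximation is a finite sum $\sum_lf_l(s)\,G_lh_lG_l^*$, where the $f_l$ are real, continuous and zero at $s=0,1$. By the Lie product formula, its exponential is the limit, uniformly in $s$, of

$$\Bigl(\prod_lG_l\,e^{if_l(s)h_l/n}\,G_l^*\Bigr)^n.$$

Each of these is a protocol path that equals $1$ at both ends.

For the first statement, use the same argument without the parameter $s$. Scaling the $h_l$ to zero connects the approximation to $1$. ∎

### B. Keeping the gaps open

**Proposition IV.3.** *Let $F_0,F_1\in\mathcal A_d$ be half-step walks with equal tuples. Let $G_s$ be any norm continuous path in $U(\mathcal A_d)$ from $F_0$ to $F_1$. Then there is a protocol path $V'_s$ with $V_0'=V_1'=1$ such that $V'_sG_s$ is gapped for all $s$.*

*Proof.* Theorem II.1 provides a gapped path $F_s$ from $F_0$ to $F_1$, so $F_sG_s^*$ is a loop based at $1$. By (1) there is a loop $u_s$ in $U(\mathcal B_d)$, based at $1$, such that $\operatorname{diag}(u_s,1)$ represents the inverse class in $\pi_1U(\mathcal A_d)$. Put

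$$\widetilde F_s=\operatorname{diag}(u_s,1)\,F_s .$$

This is the gauge freedom of [3, Lem. III.4]. The blocks of $\widetilde F_s$ are $u_sA_s$, $u_sB_s$, $C_s$ and $D_s$, so it is again a gapped path from $F_0$ to $F_1$. Moreover, the loop $V_s=\widetilde F_sG_s^*$ is contractible.

By compactness there is an $\varepsilon>0$ such that every unitary within $\varepsilon$ of some $\widetilde F_s$ is gapped. Take $V'_s$ from Lemma IV.2. Then $\|V_s'G_s-\widetilde F_s\|<\varepsilon$. ∎

If $G_s$ is a strictly local path, so is $V_s'G_s$. This proves Theorem II.3(1).

### C. Proof of Theorem II.2

We first show that $a\mapsto[S^a]$ is injective. Let $\tau(X)$ be a fixed translation invariant mean of the traces of the diagonal cell blocks of $X$. This is a bounded trace on $\mathcal A_d$. Let $\delta_j$ be the commutator with the $j$-th position operator, so that $\tau\circ\delta_j=0$.

For an invertible $g$ of finite range, put $\omega_j(g)=\tau(g^{-1}\delta_jg)$. Along a line segment $g_s$ of such operators,

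$$\partial_s\,\omega_j(g_s)=\tau\bigl(\delta_j(g_s^{-1}\partial_sg_s)\bigr)=0.$$

A path in $U(\mathcal A_d)$ with finite-range endpoints can be replaced by a polygon of invertibles with finite-range vertices. So $\omega_j$ takes the same value at both ends. Since $\omega_j(S^a)=a_j$, injectivity follows.

Every coin is the exponential of a bounded cellwise operator. Contracting all coins of a protocol therefore connects it, by a protocol path, to some $S^a$.

Now let $F_0,F_1$ be gapped protocols with equal tuples. By (3) and injectivity they contract to the same $S^a$. Call the contractions $F_i(s)$, with $F_i(0)=F_i$ and $F_i(1)=S^a$. Then

$$G_s=F_0(s)\,S^{-a}\,F_1(1-s)$$

is a protocol path from $F_0$ to $F_1$. Proposition IV.3 turns it into a gapped protocol path. The converse follows from Theorem II.1.

By (3), every gapped protocol satisfies $[B]+[C]=[S^a]$ for some $a$. Conversely, realize such a tuple by some $F\in\mathcal A_d$. By (1) and (3), $FS^{-a}$ lies in the identity component, so $F$ is a limit of protocols by Lemma IV.2. Those close enough to $F$ are gapped and have the same tuple. ∎

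**Remark IV.4.** One may also require that $\pm1$ is not in the spectrum at all, which means that the four blocks are invertible. Lemma III.2, applied to $\mathcal B$ in place of $\mathcal Q$, shows that the classes are then labelled by $\Pi^3$. The proofs of this section apply unchanged.

## V. Strict locality in one and two dimensions

By Theorem II.3(1), applied after considering $F_1F_0^*$, part (2) of that theorem reduces to the following statement.

**Proposition V.1.** *For $d\le2$, every strictly local $U$ in the identity component of $U(\mathcal A_d)$ is connected to $1$ by a strictly local path of unitaries.*

We use the following result from [8]. A unitary on a chain with range at most $L$ and zero flow is a product of two block diagonal unitaries, with blocks of $2L$ consecutive cells. Contracting the blocks connects it to $1$ by a path with range at most $4L$ and Lipschitz constant at most $2\pi$. This settles $d=1$.

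For $d=2$ we cut the plane into strips, as Freedman and Hastings do for cellular automata [14]. We also use compactly supported bases for finite-range projections on a chain, as in [15].

**Lemma V.2.** *On a chain with constant cells, let $P\neq0,1$ be a constant cellwise projection. Let $p$ be a projection of range at most $L$ with $\|p-P\|<1$. Let $w$ be the unitary polar part of $pP+(1-p)(1-P)$, so that $wPw^*=p$. Then there is a unitary $v$ of range at most $L$ with $vPv^*=p$, such that $w^*v$ has zero flow on each of $P\mathcal H$ and $(1-P)\mathcal H$.*

*Proof.* Let $E_y$ be the closure of $p\mathcal H_{\ge y}$. Then

$$E_y\subset\mathcal H_{\ge y-L},\qquad p\mathcal H\ominus E_y=p\mathcal H\cap\mathcal H_{<y}.$$

So the spaces $E_y\ominus E_{y+1}$ are supported in $[y-L,y]$, and their direct sum is $p\mathcal H$. Choose orthonormal bases of these spaces and list the vectors $\psi_i$ in order of increasing $y$. Let $(\phi_i)_{i\in\mathbb Z}$ be a cellwise orthonormal basis of $P\mathcal H$, ordered in the same way.

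The map $p:P\mathcal H\to p\mathcal H$ is invertible. It sends $P\mathcal H_{\ge y}$ into $E_y$, and $P\mathcal H_{\le y}$ into $p\mathcal H\ominus E_{y+L+1}$. In particular the $\psi_i$ can be labelled by $\mathbb Z$.

The matrix of this map in the two bases has off-diagonal corners of finite rank. Shift the labels of the $\psi_i$ so that its compressions to right half-lines have index zero. By invertibility, so do its compressions to left half-lines. Define $v\phi_i=\psi_i$.

Let $\phi_i$ lie in cell $y$, and let $E_y$ be spanned by the $\psi_l$ with $l\ge i'$. Then $p$ maps the span of the $\phi_k$ with $k\ge i$ injectively into $E_y$, with index $i'-i$. Hence $i'\le i$, that is, $\psi_i\in E_y$. The same argument on the left gives $\psi_i\perp E_{y+L+1}$. So $\psi_i$ is supported in $[y-L,y+L]$.

By construction $v^*pP$ has zero flow on $P\mathcal H$. Since $pP=w(PpP)^{1/2}$, so does $v^*w$. Define $v$ on $(1-P)\mathcal H$ in the same way, using $1-p$. ∎

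*Proof of Proposition V.1 for $d=2$.* By Lemma IV.2(1) we may assume that $\|U-1\|$ is as small as we like. Let $L\geq1$ bound the range of $U$, and let $P_k$ project onto $\{x_1\ge2kL\}$. The projection $UP_kU^*$ differs from $P_k$ only inside the strip

$$(2k-1)L\le x_1<(2k+1)L.$$

Regard this strip as a chain in the $x_2$-direction, and apply Lemma V.2 to the restrictions of the two projections. We obtain $v_k$ of range at most $2L$, and $w_k$ uniformly close to $1$. Each $v_k=w_k(w_k^*v_k)$ has zero flow.

The strips tile the plane. Put $\hat v=\bigoplus_kv_k$ and $\hat w=\bigoplus_kw_k$. Both factors in

$$\hat v^*U=(\hat v^*\hat w)(\hat w^*U)$$

commute with all $P_k$. They therefore decompose over the slabs $2kL\le x_1<2(k+1)L$. On each slab the first factor has zero flow by Lemma V.2, and the second has zero flow because it is close to $1$.

Thus $\hat v$ and $\hat v^*U$ are direct sums of unitaries on chains of bounded width, with zero flow and a common bound on the range. The result from [8] contracts all summands simultaneously. ∎

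## VI. An obstruction in even dimensions $d\ge6$

We will construct a finite-range projection in dimension $q=d-1$ that is topologically trivial but has no strictly local contraction. Such a contraction would produce a loop of Hermitian forms with an odd invariant, and we first show that this invariant must be even.

For rings without a norm, $K_i$ with $i\le1$ denotes algebraic K-theory [16]. For C\*-algebras, $K_0$ and $K_1$ denote topological K-theory, except in $K_{-l}(C(X))$, which is algebraic. We use two published results.

- **Dritschel** [17]. A matrix Laurent polynomial that is positive definite everywhere on $\mathbb T^q$ equals $c^*c$ for some rectangular matrix Laurent polynomial $c$.
- **Cortiñas and Thom** [18]. If $Y$ is compact, Hausdorff and contractible, then $K_{-l}(C(Y))=0$ for $l\ge1$.

Attaching cells one at a time and using the Mayer–Vietoris sequence of a Milnor square, the second result gives

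$$K_{-l}(C(X))=0\qquad\text{for a finite CW complex $X$ and } l>\dim X.\tag{4}$$

### A. Operators modulo the walls of an orthant

The following rings are norm-bounded versions of the iterated suspensions of Karoubi and Wagoner [19].

Call $E\subset\mathbb N\times\mathbb N$ *sparse* if the numbers of its elements in rows and columns are uniformly bounded. Let $\Gamma_q(X)$ consist of the norm continuous functions from $X$ to the bounded operators on $\ell^2(\mathbb N^q)$ with the following property. There are sparse sets $E_1,\dots,E_q$, independent of the point of $X$, such that the matrix element at $(x,y)$ vanishes unless $(x_i,y_i)\in E_i$ for all $i$.

This is a unital $*$-algebra. Let $\mathcal I_i$ be the ideal of elements for which $E_i$ can be chosen finite, and put

$$\Sigma_q(X)=\Gamma_q(X)/(\mathcal I_1+\dots+\mathcal I_q),\qquad\Sigma_0(X)=C(X).$$

When $X$ is a point, let $\mathcal S_q$ be the quotient of the norm closure of $\Gamma_q$ by the closure of this ideal. There is a natural $*$-homomorphism $\Sigma_q(X)\to C(X,\mathcal S_q)$.

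Compression to the orthant $\mathbb N^q$ is multiplicative on finite-range operators up to terms supported near the walls, and these terms lie in $\sum_i\mathcal I_i$. So compression gives a unital $*$-homomorphism from strictly local families on $\ell^2(\mathbb Z^q)$, parametrized by $X$, to $\Sigma_q(X)$. It also gives one from $C_u^*(\mathbb Z^q)$ to $\mathcal S_q$. We identify Laurent polynomials with translation invariant operators of finite range.

**Lemma VI.1.**

1. *$K_i(\Sigma_q(X))=0$ if $i\le1$ and $q-i>\dim X$.*
2. *For odd $q$ there is a matrix Laurent polynomial $a$, invertible on $\mathbb T^q$, whose class in $K_1(\mathcal S_q)$ is not divisible by $2$.*

*Proof.* Let $\Theta=\Gamma_q(X)/(\mathcal I_1+\dots+\mathcal I_{q-1})$. Reading an element of $\mathcal I_q$ as a finite matrix in the last coordinate gives an exact sequence

$$0\to M_\infty(\Sigma_{q-1}(X))\to\Theta\to\Sigma_q(X)\to0.$$

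Let $v_1,v_2$ be the isometries $|n\rangle\mapsto|2n\rangle$ and $|n\rangle\mapsto|2n+1\rangle$ in the last coordinate. The map

$$\alpha(x)=\sum_{k\ge0}v_2^kv_1\,x\,v_1^*v_2^{*k}$$

preserves norm continuity, sparseness and the ideals $\mathcal I_i$ with $i<q$. So it is a unital endomorphism of $\Theta$, and $\alpha(x)=v_1xv_1^*+v_2\alpha(x)v_2^*$. Thus $\alpha_*=\mathrm{id}+\alpha_*$ on K-theory, and the K-groups of $\Theta$ vanish.

The long exact sequence in degrees at most one now gives $K_i(\Sigma_q(X))\cong K_{i-q}(C(X))$. The first claim follows from (4).

For $X$ a point, the completed sequence is

$$0\to\mathcal K\otimes\mathcal S_{q-1}\to\overline\Theta\to\mathcal S_q\to0.$$

Composing the $q$ successive boundary maps gives a homomorphism $\nu:K_1(\mathcal S_q)\to K_0(\mathbb C)=\mathbb Z$. Compression maps the Toeplitz extension, tensored with $C(\mathbb T^{q-1})$, into this sequence. On $K_1(C(\mathbb T^q))$, therefore, $\nu$ is the composite of $q$ Toeplitz boundary maps, each of which is surjective. Choose an invertible matrix function with $\nu=1$ and approximate it by a Laurent polynomial. ∎

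### B. A parity constraint

Over a unital C\*-algebra, a finitely generated projective module $M$ with a nonsingular Hermitian form is an orthogonal sum $M_+\oplus M_-$ of a positive definite and a negative definite summand. The class $[M_-]\in K_0$ does not depend on the splitting. It is additive and natural under $*$-homomorphisms.

**Lemma VI.2.** *Let $q\ge5$, $R=\Sigma_q(S^1)$ and $\mathcal C=C(S^1,\mathcal S_q)$. Let $M$ be a finitely generated projective $R$-module with a nonsingular Hermitian form. After extending scalars to $\mathcal C$, the class $[M_-]$ lies in $2K_0(\mathcal C)$.*

*Proof.* Since $K_0(R)=0$, adding a free module with the standard positive form makes $M$ free, without changing $[M_-]$. The form is then given by an invertible matrix $H=H^*$ over $R$. We have $[M_-]=[\chi]$, where $\chi$ is the negative spectral projection of $H$ over $\mathcal C$.

Since $K_1(R)=0$, after adding an identity block $H$ is a product of elementary matrices $e_{i_kj_k}(r_k)$. Put

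$$g_t=\prod_ke_{i_kj_k}(t\,r_k),\qquad\ell_t=g_t^*g_t^{-1}.$$

Both $\ell_t$ and its inverse are polynomial in $t$, and $\ell_0=\ell_1=1$ because $H=H^*$. So $\ell$ defines an invertible matrix over $\Sigma_q(S^1\times S^1)$. This ring has vanishing $K_1$, since $q-1>2$. Hence $\ell$ is stably a product of elementary matrices, and its class in $\pi_1GL_\infty(\mathcal C)\cong K_0(\mathcal C)$ is zero.

We compute this class in a second way. Over $\mathcal C$, the path $\sigma_t=\exp(t\log|H|+i\pi t\chi)$ also runs from $1$ to $H$. So $x_t=\sigma_t^{-1}g_t$ is a loop, and

$$\ell_t=x_t^*\cdot e^{-2\pi it\chi}\cdot\sigma_tx_t^{-1}\sigma_t^{-1}.$$

The first factor has class $-[x]$, because $x_t^*x_t$ is a loop of positive elements. The second has class $-[\chi]$ under the Bott isomorphism. The third has class $-[x]$, as one sees by replacing $\sigma_t$ with $\sigma_{\lambda t}$ for $0\le\lambda\le1$. Therefore $[\chi]=-2[x]$. ∎

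### C. The example

**Proposition VI.3.** *Let $q\ge5$ be odd. There are an orthogonal projection $p$ with Laurent polynomial entries and a constant projection $p'$ with the following properties.*

1. *They are homotopic as continuous projection-valued functions on $\mathbb T^q$.*
2. *For no $k,l\geq0$ are $p\oplus1_k\oplus0_l$ and $p'\oplus1_k\oplus0_l$ connected by a strictly local path of projections on $\mathbb Z^q$.*

The path in (2) is not required to be translation invariant.

*Proof.* **Construction.** Take $a$ from Lemma VI.1, of size $n\times n$, and rescale it so that $a^*a>1$. By Dritschel's theorem, $a^*a-1=b^*b$ for an $m\times n$ matrix Laurent polynomial $b$. Put $r=m+n$ and

$$J=\begin{pmatrix}1_m&0\\0&-1_n\end{pmatrix},\qquad j=\begin{pmatrix}b\\a\end{pmatrix},\qquad e=1+jj^*J,\qquad h=J+2Jjj^*J.$$

We have $j^*Jj=-1$. So $e$ is the $J$-orthogonal idempotent with kernel $\operatorname{ran}j$, and $J$ is positive definite on $\operatorname{ran}e$ by Sylvester's law of inertia.

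The spaces $\operatorname{ran}e$ and $\operatorname{ran}j$ are also $h$-orthogonal. The form $h$ equals $J$ on the first and $-J$ on the second, so $h>0$ on $\mathbb T^q$. Moreover $(Jh)^2=1$, so $h^{-1}=JhJ$ is again a Laurent polynomial.

Write $h=c^*c$ by Dritschel's theorem, and define

$$p=c\,h^{-1}c^*.$$

This is an orthogonal projection of rank $r$ with Laurent polynomial entries. Append $r$ zero rows to $c$, and let $p'$ project onto the new coordinates. Rotating the continuous isometry $ch^{-1/2}$ into these coordinates proves (1).

**Two isometries.** Suppose that $p_s$ is a path as in (2), from $p\oplus1_k\oplus0_l$ to $p'\oplus1_k\oplus0_l$. Let $\mathcal R$ be the ring of finite-range operators on $\ell^2(\mathbb Z^q)$. Consider the modules

$$M_s=\operatorname{ran}p_s\oplus\mathcal R^n,\qquad V=\mathcal R^r\oplus\mathcal R^n\oplus\mathcal R^k.$$

On $M_s$ we take the standard form on the first summand and its negative on the second. On $V$ we take the form $J\oplus1_n\oplus1_k$.

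The map $(\xi,\eta)\mapsto(e\xi+j\eta,\,-j^*J\xi)$ is an involution. By the description of $h$ above, it is an isometry from $J\oplus1_n$ to $h\oplus(-1_n)$. Also $c$ maps $(\mathcal R^r,h)$ isometrically onto $\operatorname{ran}p$. Hence

$$\phi_0(\xi,\eta,\rho)=\bigl(c(e\xi+j\eta)\oplus\rho\oplus0,\ -j^*J\xi\bigr)$$

is an isometric isomorphism $V\to M_0$, and $\phi_0(j\zeta,0,0)=(0,\zeta)$.

Both $V$ and $M_1$ are constant modules of signature $(r+k,n)$. Let $\iota:\mathcal R^n\to V$ be the inclusion of the negative coordinates. Choose a constant isometric isomorphism $\phi_1:V\to M_1$ with $\phi_1(\iota\zeta)=(0,\zeta)$.

**A loop of forms.** Work in the orthogonal sum of $V$ and the free module containing all $M_s$. Traverse the following submodules in order:

- (i) the ranges of $(\cos t,\ \sin t\,\phi_0)$ for $t$ from $0$ to $\pi/2$, leading from $V$ to $M_0$;
- (ii) the modules $M_s$;
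- (iii) the ranges of $(\cos t,\ \sin t\,\phi_1)$ for $t$ from $\pi/2$ to $0$, leading from $M_1$ to $V$;
- (iv) the constant module $V$.

The maps in (i) and (iii) are isometric embeddings of finite range. So the idempotents onto these submodules, orthogonal for the ambient form, make up a strictly local loop. Its range $M$ is a finitely generated projective module over the ring of strictly local loops, and it carries a nonsingular Hermitian form.

We compute $M_-$ over $C(S^1,C_u^*(\mathbb Z^q))$ by following a frame of a negative summand whose orthogonal complement is positive. Start with the frame $(j,0,0)$ in $V$. Stage (i) carries it to the standard frame of the last summand of $M_0$. Stage (ii) keeps it fixed, and stage (iii) carries it to $\iota$. In stage (iv) use

$$\begin{pmatrix}t\,ba^{-1}\\1\end{pmatrix},\qquad0\le t\le1,$$

in the summand $\mathcal R^r$, after completion. This is admissible because $b^*b<a^*a$ gives $\|ba^{-1}\|<1$. The final frame is $ja^{-1}$.

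The frame thus returns multiplied by $a^{-1}$, so $M_-$ is the mapping torus of $a^{\pm1}$. After compression to the orthant, its class in

$$K_0(C(S^1,\mathcal S_q))=K_0(\mathcal S_q)\oplus K_1(\mathcal S_q)$$

has second component $\pm[a]$. By Lemma VI.2 this component is divisible by $2$, which contradicts the choice of $a$. ∎

*Proof of Theorem II.3(3).* Take $p$ and $p'$ from Proposition VI.3 with $q=d-1$, and let $N$ be their matrix size. Let them act in every layer $x_d=\mathrm{const}$, and let $Z$ be the unit translation in the $x_d$-direction. Define

$$U_p=1-p+pZ,\qquad F_p=\operatorname{diag}(U_p,1)\,F^\flat,$$

and likewise for $p'$. These unitaries are translation invariant and strictly local, and the blocks of $F_p$ and $F_{p'}$ are invertible. The homotopy from $p$ to $p'$ gives a gapped path in $\mathcal A_d$, so the index tuples agree.

Suppose that a strictly local path of unitaries connects $F_p$ to $F_{p'}$, possibly with ancillas. Multiplying from the right by the inverse of $F^\flat$, we get a path $U_s$ from $U_p\oplus1$ to $U_{p'}\oplus1$ with range at most some $L\geq1$.

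Let $Q$ project onto $\{x_d<0\}$. The projection $U_sQU_s^*$ is the identity on $\{x_d<-L\}$ and zero on $\{x_d\ge L\}$. Its restriction to the remaining $2L$ layers is therefore a strictly local path of matrix projections on $\mathbb Z^q$.

Now $U_pQU_p^*$ is the sum of $Q$ and a copy of $p$ in the layer $x_d=0$. After reordering coordinates, our path thus connects $p\oplus1_k\oplus0_l$ to $p'\oplus1_k\oplus0_l$. This contradicts Proposition VI.3.

Finally, regrouping cells along one axis transfers the example to any prescribed $N$. Regrouping preserves strictly local paths and the gap condition, and it turns translation invariant operators into periodic ones. ∎

By Theorem II.2, the walks $F_p$ and $F_{p'}$ cannot both be protocols.

## VII. Outlook

The classification of half-step protocols is now complete in every dimension. For general strictly local walks we have not decided completeness in dimensions $3$, $4$, $5$ or in odd dimensions $d\ge7$. By Theorem II.3(1) this is a question about unitaries alone: does every finite-range unitary in the identity component of $U(\mathcal A_d)$ have a strictly local contraction? Nor have we determined how many extra classes there are in even dimensions $d\ge6$.

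Our proofs give no bound on the length of the connecting protocol in terms of the lengths of its endpoints. They also use position dependent coins when the endpoints are translation invariant. Both points would matter for an experimental implementation.

## References

[1] J. K. Asbóth and H. Obuse, Phys. Rev. B **88**, 121406(R) (2013).

[2] J. K. Asbóth, B. Tarasinski and P. Delplace, Phys. Rev. B **90**, 125143 (2014).

[3] C. Cedzich, T. Geib, A. H. Werner and R. F. Werner, *Chiral Floquet systems and quantum walks at half period*, arXiv:2006.04634.

[4] C. Bourne, *Index theory of chiral unitaries and split-step quantum walks*, arXiv:2211.10601.

[5] X. Liu, A. B. Culver, F. Harper and R. Roy, *Classification of unitary operators by local generatability*, arXiv:2308.02728.

[6] T. Kato, D. Kishimoto and M. Tsutaya, *Homotopy type of the unitary group of the uniform Roe algebra on $\mathbb Z^n$*, arXiv:2102.00606.

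[7] J.-H. Chung and J. Shapiro, *Topological classification of insulators: III. Non-interacting spectrally-gapped systems in all dimensions*, arXiv:2602.12512.

[8] D. Gross, V. Nesme, H. Vogts and R. F. Werner, *Index theory of one dimensional quantum walks and cellular automata*, Commun. Math. Phys. **310**, 419 (2012).

[9] C. Cedzich, T. Geib and R. F. Werner, *An algorithm to factorize quantum walks into shift and coin operations*, arXiv:2102.12951.

[10] N. Read, *Compactly supported Wannier functions and algebraic K-theory*, Phys. Rev. B **95**, 115309 (2017).

[11] J. Haah, *Topological phases of unitary dynamics: classification in Clifford category*, arXiv:2205.09141.

[12] M. Land and T. Nikolaus, *On the relation between K- and L-theory of C\*-algebras*, Math. Ann. **371**, 517 (2018).

[13] C. Fanning and M. E. Aktas, *The K-theory of uniform Roe algebras for coarse structures generated by finite-rank free abelian subgroups*, arXiv:2609.06305.

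[14] M. Freedman and M. B. Hastings, *Classification of quantum cellular automata*, Commun. Math. Phys. **376**, 1171 (2020).

[15] P. Sathe, F. Harper and R. Roy, *Compactly supported Wannier functions and strictly local projectors*, J. Phys. A **54**, 335302 (2021).

[16] C. A. Weibel, *The K-book*, Amer. Math. Soc. (2013), Chapter III.

[17] M. A. Dritschel, *On factorization of trigonometric polynomials*, Integral Equations Operator Theory **49**, 11 (2004). See also M. A. Dritschel and J. Rovnyak, arXiv:0903.3639, Section 5.

[18] G. Cortiñas and A. Thom, *Algebraic geometry of topological spaces I*, Acta Math. **209**, 83 (2012), arXiv:0912.3635.

[19] J. B. Wagoner, *Delooping classifying spaces in algebraic K-theory*, Topology **11**, 349 (1972).
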